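\documentclass[a4paper,11pt,reqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hol}{Hol}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\cR}{\mathcal{R}}

\begin{document}
\title{Holonomy of minimal submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
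\maketitle

\begin{abstract}
We determine the restricted holonomy groups of minimal submanifolds of Euclidean and hyperbolic spaces, locally and in any codimension. In a Euclidean or Hilbert space they are exactly the products of orthogonal and unitary groups, and in a hyperbolic space only $SO(n)$ occurs. Both statements follow from a pointwise estimate of the second fundamental form by the mean curvature. As an application, Di Scala's conjecture on Einstein and locally homogeneous minimal submanifolds is reduced to the case of holonomy $SO(n)$, and it is proved for all quaternionic K\"ahler manifolds, all symmetric spaces without a real hyperbolic factor, and all Damek--Ricci spaces. The conjecture remains open in general.
\end{abstract}

\tableofcontents

\section{Introduction}
By the Gauss equation, a minimal submanifold of a Euclidean space has non-positive Ricci curvature. Chern \cite{Chern} asked for further intrinsic conditions which a Riemannian manifold must satisfy in order to admit a minimal isometric immersion. Chen's $\delta$-invariants \cite{Chen} provide such conditions in every codimension, but they are automatically satisfied when the sectional curvature is non-positive. In this paper we find all the conditions which can be expressed by the holonomy group, and we apply them to Einstein and homogeneous manifolds.

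Throughout, manifolds are connected and immersions are smooth. No completeness is assumed.

\subsection{Einstein and homogeneous minimal submanifolds}
The following conjecture was stated in \cite{DiScala}.

\begin{conjecture}[Di Scala]\label{conj}
If $(M^n,g)$ is Einstein or locally homogeneous, then any minimal isometric immersion $M^n\to\R^N$ is totally geodesic.
\end{conjecture}

Under extrinsic assumptions it is known for Einstein manifolds in codimension two \cite{Matsuyama} and with flat normal bundle \cite{Onti}; see \cite{Moore} for space forms in low codimension. Without such assumptions, it is known for surfaces \cite{Bryant} and, more generally, for K\"ahler manifolds \cite{DiScala}.

The earlier restrictions on holonomy concern products and K\"ahler manifolds. Ejiri \cite{Ejiri} proved that a minimal immersion of a Riemannian product into $\R^N$ splits, and that there is none into a hyperbolic space. Dajczer and Rodr\'iguez \cite{DR} proved that a minimal K\"ahler submanifold of $\R^N$ is pluriharmonic, and that a hyperbolic space has no minimal K\"ahler submanifold of real dimension at least four. Di Scala \cite{DiScala} showed that an irreducible minimal K\"ahler submanifold of $\R^N$ has the full unitary group as its restricted holonomy group.

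\subsection{Main results}
We write $\Hol^0(M)$ for the restricted holonomy group, $A$ for the second fundamental form, and $H=\tr A$. Hilbert spaces are real, and may have finite or infinite dimension. The first result is a complete classification.

\begin{theorem}[Holonomy of minimal submanifolds]\label{thm:hol}
We have the following.
\begin{enumerate}
\item If $M^n$ admits a minimal isometric immersion into a Hilbert space, then
\[
\Hol^0(M)=G_1\times\cdots\times G_r\quad\text{on}\quad T_pM=V_0\oplus V_1\oplus\cdots\oplus V_r,
\]
where $V_0$ is fixed and each $G_i$ is $SO(V_i)$ or $U(V_i)$. Conversely, every such group is the restricted holonomy group of a minimal submanifold of some $\R^N$.
\item If $M^n$ admits a minimal isometric immersion into a hyperbolic space, or into any manifold with negative definite curvature operator, then $\Hol^0(M)=SO(n)$.
\end{enumerate}
\end{theorem}

Theorem \ref{thm:hol} comes from an inequality for arbitrary submanifolds. Give $\so(n)$ the norm $|B|^2=-\frac12\tr B^2$. For a non-zero Lie subalgebra $\h\subset\so(n)$ put
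\begin{equation}\label{kappa}
\kappa(\h):=\max\{\|B\|_{\mathrm{op}}^2\,;\ B\in\h,\ |B|=1\}\in(0,1],
\end{equation}
and put $\kappa(0):=0$.

\begin{theorem}[Mean curvature controls the second fundamental form]\label{thm:ineq}
Let $M^n$ be isometrically immersed in a space of constant curvature $c$, and let $\h\subset\so(T_pM)$ be a Lie subalgebra containing the holonomy algebra. Then at $p$
\begin{equation}\label{main}
(1-\kappa(\h))\,|A|^2\le |H|^2+2c\,\bigl(\dim\so(n)-\dim\h\bigr).
\end{equation}
If $\h$ is irreducible, then $\kappa(\h)<1$ unless $\h$ is conjugate to $\so(n)$ or $\mathfrak u(n/2)$.
\end{theorem}

When $c=0$ and $\kappa=\kappa(\h)<1$, \eqref{main} is equivalent to
\[
\Scal\ge-\frac{\kappa}{1-\kappa}|H|^2 .
\]
Thus the mean curvature bounds the scalar curvature from below, whereas Chen's inequalities bound curvature from above. For instance, any isometric immersion of a quaternionic K\"ahler manifold of dimension $4k\ge8$ into a Euclidean space satisfies $\Scal\ge-\frac{k+1}{k-1}|H|^2$. The inequality \eqref{main} is sharp; see Remark \ref{rem:sharp}.

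Next we state the consequences for Conjecture \ref{conj}. By a \emph{factor} we mean a factor of the local de Rham decomposition.

\begin{theorem}[On Di Scala's conjecture]\label{thm:DS}
Let $f:M^n\to\R^N$ be a minimal isometric immersion.
\begin{enumerate}
\item If $M$ is Einstein or locally homogeneous, then every non-flat factor has dimension $m\ge3$ and restricted holonomy group $SO(m)$, and $f$ is minimal on it. In particular Conjecture \ref{conj} holds for quaternionic K\"ahler manifolds of dimension at least $8$.
\item If $M$ is locally symmetric, then every non-flat factor has constant negative curvature and dimension at least $3$.
\item If $M$ is locally isometric to a homogeneous harmonic manifold, then either $f$ is totally geodesic or $M$ has constant negative curvature. In particular Conjecture \ref{conj} holds for all Damek--Ricci spaces.
\end{enumerate}
\end{theorem}

We do not prove the whole conjecture. The case of holonomy $SO(n)$ is left open in general, and it includes real hyperbolic space of dimension $n\ge3$. Our last theorem solves the corresponding problem in Hilbert space for symmetric and homogeneous harmonic spaces. It also shows that an argument excluding real hyperbolic space has to use the finiteness of $N$.

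\begin{theorem}[Minimal immersions into Hilbert space]\label{thm:Hilb}
Let $M$ be a simply connected symmetric space or a simply connected homogeneous harmonic manifold. The following are equivalent:
\begin{enumerate}
\item[(a)] Some non-empty open subset of $M$ has a minimal isometric immersion into a Hilbert space.
\item[(b)] $M$ has a minimal isometric immersion into a Hilbert space.
\item[(c)] $M$ is a product of Euclidean, real hyperbolic and complex hyperbolic spaces.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proofs}
A minimal isometric immersion is a harmonic map whose pull-back metric is parallel. For such a map the divergence terms in a Bochner formula vanish identically. Hence a formula which normally has to be integrated over a closed manifold gives information on the Hessian at each point. In the present setting this information is a contraction of the Gauss equation.

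The contraction we use is the trace over the orthogonal complement $\h^\perp$ of the holonomy algebra, on which the curvature of $M$ vanishes. The resulting quadratic form in $A$ involves a Casimir operator, and highest weight theory bounds this operator by $\kappa(\h)$. The borderline case $\kappa(\h)=1$ means that $\h$ contains a rotation of a single $2$-plane. An irreducible algebra with this property is orthogonal or unitary. Neither Berger's list nor the classification of symmetric spaces is used.

Bochner formulas built from a parallel curvature tensor are due to Matsushima \cite{Matsushima}, Siu \cite{Siu}, Corlette \cite{Corlette}, Mok--Siu--Yeung \cite{MSY} and Jost--Yau \cite{JY}, and we take this idea from them. For symmetric spaces and for quaternionic holonomy, the existence of a suitable positive quadratic form is the algebraic core of those papers, and we do not claim it as new. What we add is its pointwise use for immersions, one explicit bound valid for every holonomy algebra, and an analogous identity on Damek--Ricci spaces, where the test tensor is not required to be parallel.

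\subsection{Organization}
Section \ref{sec:pre} fixes notation and recalls the results we cite. Section \ref{sec:alg} contains the two algebraic facts. Theorems \ref{thm:hol} and \ref{thm:ineq} are proved in Section \ref{sec:hol}. Damek--Ricci spaces are treated in Section \ref{sec:DR}, and Theorems \ref{thm:DS} and \ref{thm:Hilb} are proved in Section \ref{sec:app}.

\section{Preliminaries}\label{sec:pre}
\subsection{The Gauss equation}
Let $V$ be a Euclidean vector space. We identify $\Lambda^2V$ with $\so(V)$ by
\[
(x\wedge y)z=\langle x,z\rangle y-\langle y,z\rangle x,
\]
and use the inner product $\langle B,B'\rangle=-\frac12\tr(BB')$. If $(e_i)$ is an orthonormal basis of $V$, then $(e_i\wedge e_j)_{i<j}$ is an orthonormal basis of $\so(V)$. Symmetric endomorphisms carry the norm $|a|^2=\tr a^2$.

We put $R(x,y)=[\nabla_x,\nabla_y]-\nabla_{[x,y]}$. The curvature operator $\cR$ is the symmetric endomorphism of $\so(T_pM)$ given by $\langle\cR(x\wedge y),z\wedge w\rangle=\langle R(x,y)w,z\rangle$. For an isometric immersion $M\to\bar M$ the Gauss equation is
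\begin{equation}\label{gauss}
\langle R(x,y)w,z\rangle=\langle\bar R(x,y)w,z\rangle+\langle A(x,z),A(y,w)\rangle-\langle A(x,w),A(y,z)\rangle .
\end{equation}
Let $a_\alpha$ be the shape operators with respect to an orthonormal basis of the span of the values of $A$ at $p$. This span has finite dimension even if $\bar M$ is an infinite-dimensional Hilbert space or a sphere in one. Since $a(x\wedge y)a=ax\wedge ay$ for symmetric $a$, \eqref{gauss} gives
\begin{equation}\label{gauss2}
\langle\cR B,B\rangle=\langle\bar\cR B,B\rangle-\frac12\sum_\alpha\tr(a_\alpha Ba_\alpha B),\qquad B\in\so(T_pM).
\end{equation}

\subsection{Holonomy}
We use the following standard facts \cite[Thm.~II.8.1 and Thm.~IV.5.4]{KN}. There is an orthogonal decomposition $T_pM=V_0\oplus V_1\oplus\cdots\oplus V_r$ with $\Hol^0(M)=G_1\times\cdots\times G_r$, where $G_i$ is connected, acts irreducibly on $V_i$, and fixes the other summands. Near $p$, $M$ is the product of a flat manifold tangent to $V_0$ and of manifolds $M_i$ tangent to $V_i$. We denote the Lie algebra of $G_i$ by $\h_i$, and put $\h_0=0$.

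By the Ambrose--Singer theorem, the holonomy algebra is spanned by the parallel translates of the images of $\cR$. As $\cR$ is symmetric, we have
\begin{equation}\label{kernel}
\cR B=0\quad\text{whenever $B$ is orthogonal to the holonomy algebra.}
\end{equation}

\subsection{K\"ahler manifolds and harmonic manifolds}
The next two results are needed only in Section \ref{sec:app}.

\begin{theorem}[Di Scala \cite{DiScala}]\label{thm:Kahler}
Any minimal isometric immersion into $\R^N$ of a K\"ahler manifold which is Einstein or locally homogeneous is totally geodesic.
\end{theorem}

\begin{theorem}[Heber \cite{Heber}]\label{thm:Heber}
Up to scaling, a simply connected homogeneous harmonic manifold is a Euclidean space, a symmetric space of rank one, or a Damek--Ricci space.
\end{theorem}

\section{Two algebraic facts}\label{sec:alg}
\subsection{A Casimir estimate}
For a linear subspace $\h\subset\so(V)$ with orthonormal basis $(B_i)$, and a symmetric endomorphism $a$ of $V$, put
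\[
q_\h(a):=\sum_i\tr(aB_iaB_i).
\]
This does not depend on the basis. The basis $(e_i\wedge e_j)_{i<j}$ gives
\begin{equation}\label{qso}
q_\h(a)+q_{\h^\perp}(a)=q_{\so(V)}(a)=2\sum_{i<j}(a_{ij}^2-a_{ii}a_{jj})=|a|^2-(\tr a)^2 .
\end{equation}

\begin{proposition}[Casimir estimate]\label{prop:cas}
If $\h$ is a Lie subalgebra of $\so(V)$, then $q_\h(a)\le\kappa(\h)|a|^2$ for every symmetric $a$.
\end{proposition}

\begin{proof}
Under the identification $V\otimes V=\mathrm{End}(V)$ we have $(B\otimes B)a=BaB^{T}=-BaB$. Hence $q_\h(a)=\langle\Omega a,a\rangle$ for the symmetric operator
\[
\Omega:=-\sum_iB_i\otimes B_i .
\]
It suffices to show that every eigenvalue of $\Omega$ on $V_\C\otimes V_\C$ is at most $\kappa(\h)$.

The algebra $\h$ is compact, and its inner product is invariant. Choose a maximal abelian subalgebra $\mathfrak t$ and a system of positive roots, with half sum $\rho$. We regard a weight as an element $\lambda\in\mathfrak t^*$, with $T\in\mathfrak t$ acting by $\sqrt{-1}\lambda(T)$. The Casimir element $C=-\sum_iB_i^2$ acts on the irreducible module $E_\lambda$ of highest weight $\lambda$ by the scalar $c_\lambda=\langle\lambda,\lambda+2\rho\rangle$; see \cite[Prop.~5.28]{Knapp}. On a tensor product it acts by $C\otimes1+1\otimes C+2\Omega$.

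Let $E_\lambda$ and $E_\mu$ be irreducible summands of $V_\C$, and let $E_\nu$ be an irreducible summand of $E_\lambda\otimes E_\mu$. Then $\lambda+\mu-\nu$ is a sum of positive roots and $\lambda+\mu+\nu+2\rho$ is dominant. Therefore
\[
c_{\lambda+\mu}-c_\nu=\langle\lambda+\mu-\nu,\lambda+\mu+\nu+2\rho\rangle\ge0,
\]
and the eigenvalue of $\Omega$ on $E_\nu$ is
\[
\tfrac12(c_\nu-c_\lambda-c_\mu)\le\tfrac12(c_{\lambda+\mu}-c_\lambda-c_\mu)=\langle\lambda,\mu\rangle\le|\lambda||\mu| .
\]
Finally, $\lambda$ is a weight of $V_\C$, so $|\lambda(T)|\le\|T\|_{\mathrm{op}}\le\kappa(\h)^{1/2}|T|$ for all $T\in\mathfrak t$. Thus $|\lambda|^2\le\kappa(\h)$, and the same holds for $\mu$.
\end{proof}

\subsection{The borderline case}
If $B\in\so(V)$ has non-zero eigenvalues $\pm\sqrt{-1}\theta_j$, then $|B|^2=\sum_j\theta_j^2$ and $\|B\|_{\mathrm{op}}^2=\max_j\theta_j^2$. Hence $\kappa(\h)\le1$, and equality holds if and only if $\h$ contains $e_1\wedge e_2$ for some orthonormal pair $e_1,e_2$. The following lemma is classical in nature; we include a proof in order to avoid classification.

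\begin{lemma}\label{lem:plane}
Let $\h\subset\so(V)$ be a Lie subalgebra which acts irreducibly on $V$ and satisfies $\kappa(\h)=1$. Then $\h=\so(V)$, or $\h=\mathfrak u(V)$ for an orthogonal complex structure on $V$.
\end{lemma}

\begin{proof}
Let $B=e_1\wedge e_2\in\h$ and $E=\mathrm{span}(e_1,e_2)$. Extend the inner product complex bilinearly to $V_\C$, and put $\epsilon=(e_1-\sqrt{-1}e_2)/\sqrt2$. Then $\langle\epsilon,\epsilon\rangle=0$, $\langle\epsilon,\bar\epsilon\rangle=1$ and $B\epsilon=\sqrt{-1}\epsilon$. We use the rule $[T,x\wedge y]=Tx\wedge y+x\wedge Ty$.

Decomposing $\h_\C$ into eigenspaces of $\mathrm{ad}\,B$, we get
\[
\h_\C=\C B\oplus\mathfrak l\oplus(\epsilon\wedge W)\oplus(\bar\epsilon\wedge\overline W)
\]
for a complex subspace $W\subset E^\perp_\C$, where $\mathfrak l=\h_\C\cap\so(E^\perp_\C)$. Since $[T,\epsilon\wedge w]=\epsilon\wedge Tw$ for $T\in\mathfrak l$, the algebra $\mathfrak l$ preserves $W$, and likewise $\overline W$. Hence $E_\C\oplus(W+\overline W)$ is invariant under $\h_\C$ and under conjugation. By irreducibility,
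\[
W+\overline W=E^\perp_\C .
\]
For $u,v\in W$ we have
\[
[\epsilon\wedge u,\bar\epsilon\wedge\bar v]=u\wedge\bar v-\langle u,\bar v\rangle\,\bar\epsilon\wedge\epsilon,
\]
and $\bar\epsilon\wedge\epsilon\in\C B$. Thus $W\wedge\overline W\subset\mathfrak l$. In particular
\begin{equation}\label{triple}
\langle u,w\rangle\bar v-\langle\bar v,w\rangle u=(u\wedge\bar v)w\in W,\qquad u,v,w\in W .
\end{equation}

If $\langle u,w\rangle\neq0$ for some $u,w\in W$, then \eqref{triple} gives $\overline W\subset W$. So $W=E_\C^\perp$ and $\h_\C=\so(V_\C)$.

Otherwise $U=\C\bar\epsilon\oplus W$ is isotropic and $V_\C=U\oplus\overline U$. This defines an orthogonal complex structure, for which $\mathfrak u(V)_\C=U\wedge\overline U$ is the algebra of skew endomorphisms preserving $U$ and $\overline U$. We have shown that $U\wedge\overline U\subset\h_\C$. Conversely, each of the four summands of $\h_\C$ preserves $U$ and $\overline U$. Hence $\h=\mathfrak u(V)$.
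\end{proof}

\begin{example}\label{ex:kappa}
The number $\kappa$ can be read off from the rotation angles of a maximal torus. For $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)\subset\so(4k)$ the angles are $\theta_j\pm\phi$ with $1\le j\le k$. Hence $|B|^2=2\sum_j\theta_j^2+2k\phi^2$, and the Cauchy--Schwarz inequality gives
\[
\kappa\bigl(\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)\bigr)=\frac{k+1}{2k}.
\]
In the same way $\kappa(\mathfrak{su}(k))=1-\frac1k$, $\kappa(\mathfrak{sp}(k))=\frac12$, $\kappa(\mathfrak g_2)=\frac23$ and $\kappa(\mathfrak{spin}(7))=\frac34$.
\end{example}

\section{Holonomy and the second fundamental form}\label{sec:hol}
\subsection{The pointwise inequality}
For a subspace $V\subset T_pM$, let $A_V$ be the restriction of $A$ to $V\times V$, and put $H_V=\tr A_V$.

\begin{proposition}\label{prop:key}
Let $M\to\bar M$ be an isometric immersion, let $V\subset T_pM$ be a subspace, and let $\h\subset\so(V)$ be a Lie subalgebra. Assume that $\cR$ vanishes on the orthogonal complement $\h^\perp$ of $\h$ in $\so(V)$. Then, for an orthonormal basis $(B_j)$ of $\h^\perp$,
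\begin{equation}\label{key}
(1-\kappa(\h))\,|A_V|^2\le|H_V|^2+2\sum_j\langle\bar\cR B_j,B_j\rangle .
\end{equation}
\end{proposition}

\begin{proof}
For $B\in\so(V)$, the trace in \eqref{gauss2} depends only on the compression $b_\alpha$ of $a_\alpha$ to $V$. Sum \eqref{gauss2} over the $B_j$, and apply \eqref{qso} and Proposition \ref{prop:cas}:
\begin{align*}
2\sum_j\langle\bar\cR B_j,B_j\rangle=\sum_\alpha q_{\h^\perp}(b_\alpha)
&=\sum_\alpha\bigl(|b_\alpha|^2-(\tr b_\alpha)^2-q_\h(b_\alpha)\bigr)\\
&\ge(1-\kappa(\h))|A_V|^2-|H_V|^2 .\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ineq}]
By \eqref{kernel}, Proposition \ref{prop:key} applies with $V=T_pM$. Since $\bar\cR=c\,\mathrm{Id}$, it gives \eqref{main}. The last assertion is Lemma \ref{lem:plane}.
\end{proof}

\subsection{Minimal immersions}
The following rigidity theorem applies to Hilbert spaces and also to all symmetric spaces of non-compact type, since their curvature operators are non-positive. Its first assertion is Ejiri's argument \cite{Ejiri}.

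\begin{theorem}[Local rigidity]\label{thm:rigid}
Let $M\to\bar M$ be a minimal isometric immersion, and assume $\bar\cR\le0$. Then for $0\le i\le r$ we have
\[
A(V_i,V_i^\perp)=0,\qquad H_{V_i}=0 .
\]
Moreover $A_{V_i}=0$ if $i=0$, or if $G_i$ is neither $SO(V_i)$ nor $U(V_i)$. In particular, the immersion is totally geodesic if no $G_i$ is orthogonal or unitary.
\end{theorem}

\begin{proof}
Put $V=V_i$, and take orthonormal bases $(e_a)$ of $V$ and $(e'_b)$ of $V^\perp$. The planes spanned by $e_a$ and $e'_b$ have zero curvature in $M$. Since $H_{V^\perp}=-H_V$, summing \eqref{gauss} over these planes gives
\[
0=\sum_{a,b}\langle\bar R(e_a,e'_b)e'_b,e_a\rangle-|H_V|^2-\sum_{a,b}|A(e_a,e'_b)|^2 .
\]
The three terms are non-positive, so each of them vanishes.

An element of $\so(V_i)$ orthogonal to $\h_i$ is orthogonal to the whole holonomy algebra. By \eqref{kernel} and Proposition \ref{prop:key}, we get $(1-\kappa(\h_i))|A_{V_i}|^2\le0$. In the cases listed, $\kappa(\h_i)<1$, by definition if $i=0$ and by Lemma \ref{lem:plane} otherwise.
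\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hol}]
(1) We may pass to the universal cover, so that the $V_i$ are parallel distributions. Suppose that $i\ge1$ and that $G_i$ is neither orthogonal nor unitary. By Theorem \ref{thm:rigid}, $A(V_i,\cdot)=0$ at every point. Then \eqref{gauss} shows $R(x,y)=0$ for all $x,y\in V_i$. The Ambrose--Singer theorem gives $\h_i=0$, a contradiction.

For the converse, products of minimal submanifolds are minimal, so it suffices to realize one factor. The catenoid in $\R^{m+1}$ has an invertible shape operator, hence an invertible curvature operator, and its holonomy algebra is $\so(m)$. The complex hypersurface $z_{m+1}=z_1^2+\dots+z_m^2$ of $\C^{m+1}$ is minimal and K\"ahler. At the origin its curvature components $R_{i\bar jk\bar l}$ are a non-zero multiple of $\delta_{ik}\delta_{jl}$. So $\cR$ is invertible on $\mathfrak u(m)$, and the holonomy algebra is $\mathfrak u(m)$.

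(2) Apply \eqref{key} with $V=T_pM$ and with $\h$ the holonomy algebra. The left hand side is non-negative. If $\h^\perp\ne0$, the right hand side is negative. Hence $\h=\so(n)$.
\end{proof}

\section{Damek--Ricci spaces}\label{sec:DR}
We recall the definition from \cite{DamekRicci,BTV}. Let $\mathfrak v$ and $\mathfrak z$ be Euclidean spaces of dimensions $d\ge1$ and $m\ge1$. Let $Z\mapsto J_Z$ be a linear map from $\mathfrak z$ to $\so(\mathfrak v)$ with $J_Z^2=-|Z|^2\mathrm{Id}$. On the orthogonal sum $\R e_0\oplus\mathfrak v\oplus\mathfrak z$, with $|e_0|=1$, define
\[
[e_0,X]=\tfrac12X,\qquad[e_0,Z]=Z,\qquad[X,Y]\in\mathfrak z,\quad\langle[X,Y],Z\rangle=\langle J_ZX,Y\rangle,
\]
for $X,Y\in\mathfrak v$ and $Z\in\mathfrak z$, and let $\mathfrak z$ commute with $\mathfrak v\oplus\mathfrak z$. The corresponding simply connected Lie group $S$, with its left-invariant metric, is a \emph{Damek--Ricci space}. For $m=1$ it is a complex hyperbolic space. The quaternionic hyperbolic spaces and the Cayley hyperbolic plane occur for $m=3$ and $m=7$, and the remaining spaces are not symmetric.

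\begin{theorem}\label{thm:DRspace}
If an open subset of $S$ has a minimal isometric immersion into a space of constant curvature $c$, of finite or infinite dimension, then
\[
c\ge\frac{m-1}4 .
\]
\end{theorem}

\begin{proof}
For left-invariant fields the Koszul formula gives
\begin{gather*}
\nabla_{e_0}=0,\qquad\nabla_Xe_0=-\tfrac12X,\qquad\nabla_Ze_0=-Z,\\
\nabla_XZ=\nabla_ZX=-\tfrac12J_ZX,\qquad\nabla_ZZ'=\langle Z,Z'\rangle e_0 .
\end{gather*}
Hence, for orthonormal $Z,Z'\in\mathfrak z$,
\begin{gather*}
R(X,e_0)e_0=R(X,Z)Z=-\tfrac14X,\\
R(e_0,Z)X=\tfrac12J_ZX,\qquad R(Z,Z')X=\tfrac12J_ZJ_{Z'}X .
\end{gather*}
Let $W_1,\dots,W_m$ be an orthonormal basis of $\mathfrak z$. Put $W_0=e_0$, $J_0=\mathrm{Id}$ and $J_i=J_{W_i}$ for $i\ge1$. For $i\neq j$ the map $S_{ij}:=J_jJ_i^{T}$ is skew and orthogonal, and the formulas above become
\begin{equation}\label{DRcurv}
R(X,W_i)W_i=-\tfrac14X,\qquad R(W_i,W_j)X=\tfrac12S_{ij}X .
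\end{equation}

Let $(X_a)$ be an orthonormal basis of $\mathfrak v$, and put $\eta=\sum_aA(X_a,X_a)$. By minimality $\eta=-\sum_iA(W_i,W_i)$. Summing \eqref{gauss} over the planes spanned by $X_a$ and $W_i$, we obtain
\begin{equation}\label{diag}
\sum_{i,a}|A(W_i,X_a)|^2=d(m+1)\Bigl(c+\frac14\Bigr)-|\eta|^2 .
\end{equation}

Next fix $i\ne j$ and apply \eqref{gauss} to $(x,y,w,z)=(W_i,W_j,X_a,S_{ij}X_a)$. The ambient term is zero, because $W_i$ and $W_j$ are orthogonal to $\mathfrak v$. By \eqref{DRcurv},
\[
\frac d2=\sum_a\langle A(W_i,S_{ij}X_a),A(W_j,X_a)\rangle-\sum_a\langle A(W_i,X_a),A(W_j,S_{ij}X_a)\rangle .
\]
In the first sum replace the basis $(X_a)$ by $(S_{ij}X_a)$. Since $S_{ij}^2=-\mathrm{Id}$, this gives
\[
\sum_a\langle A(W_i,X_a),A(W_j,S_{ij}X_a)\rangle=-\frac d4 .
\]
Replacing $(X_a)$ by $(J_iX_a)$ in this identity, we get
\begin{equation}\label{offdiag}
\sum_a\langle A(W_i,J_iX_a),A(W_j,J_jX_a)\rangle=-\frac d4 .
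\end{equation}
There are $m(m+1)$ ordered pairs $i\ne j$. Thus \eqref{diag} and \eqref{offdiag} yield
\[
\sum_a\Bigl|\sum_{i=0}^mA(W_i,J_iX_a)\Bigr|^2+|\eta|^2=d(m+1)\Bigl(c-\frac{m-1}4\Bigr).
\]
The left hand side is non-negative, which proves the theorem.
\end{proof}

\begin{remark}[Sharpness]\label{rem:sharp}
Let $S$ be the quaternionic hyperbolic space of real dimension $n=4k\ge8$, so that $m=3$ and $\Scal=-4k(k+2)$. The end point of Kostant's complementary series \cite{Kostant} gives a positive definite spherical function of eigenvalue $2k$. The associated equivariant map is a minimal isometric immersion into a Hilbert sphere of curvature $c=2k/n=\frac12$. So the bound in Theorem \ref{thm:DRspace} is attained. Moreover $|A|^2=cn(n-1)-\Scal=6k(2k+1)$. By Example \ref{ex:kappa}, both sides of \eqref{main} equal $3(k-1)(2k+1)$.
\end{remark}

\section{Einstein and homogeneous manifolds}\label{sec:app}
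\subsection{Minimal immersions into Hilbert space}
We begin with the existence statement. It is known: the complex case is due to Bochner and Calabi \cite{Calabi}, and the real case is related to the Hilbertian distances of \cite{FH}. A direct verification is short.

\begin{lemma}\label{lem:exist}
Every real or complex hyperbolic space has a minimal isometric immersion into a Hilbert space.
\end{lemma}

\begin{proof}
It suffices to find an immersion which is isometric up to a constant factor. On the unit ball of $\C^m$, the holomorphic map $z\mapsto(z^{\otimes j}/\sqrt j)_{j\ge1}$ has squared norm $-\log(1-|z|^2)$. Hence it induces a multiple of the complex hyperbolic metric, and it is minimal.

For the real case, use the half space $\{(x,y)\in\R^{m-1}\times(0,\infty)\}$, where $m\ge2$. Let $\varphi$ be the multiple of $t^\nu K_\nu(t)$ with $\varphi(0)=1$, where $\nu=(m-1)/2$ and $K_\nu$ is the modified Bessel function. It decays exponentially and solves
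\begin{equation}\label{ode}
\varphi''-\frac{m-2}t\varphi'=\varphi .
\end{equation}
Define a map into $L^2(\R^{m-1},|\xi|^{1-m}d\xi;\C)$, regarded as a real Hilbert space, by
\[
F(x,y)(\xi):=e^{\sqrt{-1}\,x\cdot\xi}\varphi(y|\xi|)-\varphi(|\xi|).
\]
This function and each of its derivatives in $(x,y)$ are bounded by $C|\xi|e^{-|\xi|/C}$, locally uniformly in $(x,y)$. So $F$ is smooth, and it is harmonic by \eqref{ode}. With $\sigma$ the volume of the unit sphere in $\R^{m-1}$, the induced metric is
\[
\frac{\sigma}{y^2}\left(\frac{|dx|^2}{m-1}\int_0^\infty t\varphi^2\,dt+dy^2\int_0^\infty t(\varphi')^2\,dt\right).
\]
Multiplying \eqref{ode} by $t^2\varphi'$ and integrating gives $(m-1)\int t(\varphi')^2dt=\int t\varphi^2dt$. Thus the induced metric is a multiple of the hyperbolic metric, and the harmonic map $F$ is minimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Hilb}]
The implication from (c) to (b) follows from Lemma \ref{lem:exist} by taking products, and (b) implies (a). Assume (a). Then $\Ric\le0$ by \eqref{gauss}.

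Suppose first that $M$ is symmetric. By Theorem \ref{thm:hol}, each irreducible factor has holonomy group $SO(m)$ or $U(m)$. Its curvature tensor is parallel, hence invariant under this group. Therefore the factor has constant sectional curvature or constant holomorphic sectional curvature. The constant is negative, and we obtain (c).

If $M$ is homogeneous and harmonic but not symmetric, then by Theorem \ref{thm:Heber} it is, up to scaling, a Damek--Ricci space with $m\ge2$. This contradicts Theorem \ref{thm:DRspace} with $c=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:DS}}
(1) Each factor $M_i$ is totally geodesic in $M$, and $H_{V_i}=0$ by Theorem \ref{thm:rigid}. Thus $f|_{M_i}$ is minimal. Since $M$ is real analytic, all connected open subsets of $M$ have the same restricted holonomy group. In particular $M_i$ has restricted holonomy group $G_i$ for $i\ge1$, and it is not flat.

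If $M$ is Einstein, then so is $M_i$. If $M$ is locally homogeneous, its local Killing fields span the tangent spaces. Their flows preserve the de Rham decomposition, so they project to Killing fields of $M_i$, and $M_i$ is locally homogeneous.

By Theorem \ref{thm:hol}, $G_i$ is $SO(V_i)$ or $U(V_i)$. In the unitary case, which includes $SO(2)=U(1)$, the factor $M_i$ is locally K\"ahler. Then Theorem \ref{thm:Kahler} shows that it is flat, a contradiction. This proves the first assertion.

A quaternionic K\"ahler manifold of dimension $4k\ge8$ has holonomy algebra contained in $\mathfrak{sp}(k)\oplus\mathfrak{sp}(1)$. For this algebra $\kappa<1$ by Example \ref{ex:kappa}, so \eqref{main} gives $A=0$.

(2) A locally symmetric space is locally homogeneous. By (1), each non-flat factor has holonomy $SO(m)$ with $m\ge3$. It has constant negative curvature, as in the proof of Theorem \ref{thm:Hilb}.

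(3) By Theorems \ref{thm:Heber} and \ref{thm:Hilb}, $M$ is locally isometric to a Euclidean, a real hyperbolic or a complex hyperbolic space. In the first case $|A|^2=-\Scal=0$. The last case is excluded by Theorem \ref{thm:Kahler}. Finally, a Damek--Ricci space is homogeneous and harmonic \cite{DamekRicci}, and by \eqref{DRcurv} it does not have constant curvature. Hence no open subset of it has a minimal isometric immersion into $\R^N$. \qed

\end{document}
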